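\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hk}{\hslash}
\newcommand{\pr}{\partial}
\newcommand{\alga}{\mathfrak{a}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Weyl-Moyal like quantization of dispersionless\\ Lax hierarchies for arbitrary $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersionless Lax hierarchies of the Poisson brackets $p^r(f_pg_x-f_xg_p)$ are
quantized for every integer $r$ inside the Weyl-Moyal like algebra. The constant
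$R$-matrix is replaced by a splitting that depends on the fields. The construction covers
the infinite-field $r$-th Toda hierarchy and the Laurent polynomial Lax functions of any
nonzero extreme degrees. The finite-field systems keep their number of fields, have
nonremovable dispersion and are Hamiltonian. The hierarchies also have a closed form with
exact multi-soliton solutions.
\end{abstract}

\section{Introduction}

Integrable dispersionless systems are usually met as quasi-classical limits of soliton
systems \cite{TT}. The $R$-matrix formalism on Poisson algebras, however, produces many
which were not found in this way. We shall reverse the limit, on the level of Lax
representations, for the class introduced in \cite{Bl,BS1}.

Fix $r\in\Zm$ and $k\in\{1,2\}$, and put
\begin{equation}
 s=1-r,\qquad a=k-r .
\end{equation}
Under the bracket $\{f,g\}_r=p^r(f_pg_x-f_xg_p)$ the Laurent series in $p$ split into two
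Lie subalgebras $A_{\geq a}$ and $A_{<a}$, where the subscript restricts the powers of $p$.
The admissible Lax functions are
\begin{equation}\label{clL}
\begin{split}
 k=1:&\qquad \Lambda=p^N+u_{N-1}p^{N-1}+\dots+u_{-m}p^{-m},\\
 k=2:&\qquad \Lambda=u_Np^N+\dots+u_{1-m}p^{1-m}+p^{-m}.
\end{split}
\end{equation}
We let $N$ and $m$ be any nonzero integers with $N+m\geq1$. The $N+m$ fields $u_i$ are
labelled by $I=\{k-1-m,\dots,N+k-2\}$. The hierarchy consists of the flows
\begin{equation}\label{clh}
 \Lambda_{t_n}=\{\Omega_n,\Lambda\}_r,\qquad
 \Omega_n=\begin{cases}(\Lambda^{n/N})_{\geq a}& n\geq a,\\
 (\Lambda^{-n/m})_{<a}& n<a,\end{cases}
\end{equation}
with the powers expanded at $p=\infty$ and at $p=0$, respectively. If $\Lambda^{1/N}$ and
$\Lambda^{-1/m}$ are replaced by two independent series, one gets for $k=1$ the $r$-th
dispersionless Toda hierarchy of Ma\~nas \cite{Ma}.

B\l aszak and Szablikowski \cite{BS2} deformed all the brackets $\{\cdot,\cdot\}_r$ by
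Weyl-Moyal like $\star$-products and found that the splitting is in general destroyed. For
$r=-1$, for instance,
$\{p^3,up^2\}_\star=3u_xp^3+\frac32\hk u_{xx}p+\dots$ leaves $A_{\geq2}$. They obtained
soliton counterparts of \eqref{clh} for $r=1$, and for $r=0$ with $m=k$. They asked whether
the other hierarchies have such counterparts too.

Later Lax constructions known to us stay with pseudo-differential and shift operators.
Poles of higher order for the canonical bracket were treated with the help of shift
operators in \cite{SB}, and a KP hierarchy with two Lax operators was given in \cite{WZ}.
There are also general existence theorems for formal dispersive deformations, namely for
semisimple local Poisson pencils \cite{CPS} and for principal hierarchies of semisimple flat
F-manifolds \cite{ABLR}. They concern finitely many fields and assume semisimplicity. They
give no Lax representation, and \cite{ABLR} gives no Hamiltonian structure.

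We answer the question of \cite{BS2} affirmatively, within the algebra introduced there.
Since $r=1$ is settled in \cite{BS2}, we assume $r\neq1$. For every such $r$ and both $k$ we
prove the following.
\begin{enumerate}
\item The hierarchy with two independent Lax series has a commuting deformation in Lax and
zero-curvature form (Theorem \ref{Tinf}).
\item For all $N$ and $m$ as above it reduces to Lax equations $L_{t_n}=\{B_n,L\}_\star$
for the same $N+m$ fields, with limit \eqref{clh}. Their coefficients are singular only
where an extreme coefficient of $\Lambda$ vanishes (Theorem \ref{Tfin}). No Miura
transformation removes the dispersion (Theorem \ref{Tdisp}).
\item These equations are Hamiltonian for an infinite sequence of closed two-forms.
Whenever the linear $R$-matrix Poisson tensor restricts to \eqref{clL}, they are Hamiltonian
for a local deformation of it (Theorems \ref{Tsym} and \ref{Tpo}).
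\item The hierarchy has a closed form, free of series in $\hk$, with exact multi-soliton
solutions (Theorems \ref{Tcs} and \ref{Tsol}).
\end{enumerate}

The idea is to apply the dispersionless projections to the quotient $\psi^{-1}B\psi$, where
$\psi$ is a WKB wave function, rather than to the symbol $B$. For KP this is the description
by currents of Wilson \cite{Wi} and of Falqui, Magri and Pedroni \cite{FMP}; see also
\cite{CFMP}, where a higher time serves as the space variable at the cost of more fields.
For KP both ways of projecting agree. In our setting they differ, and the projection of
quotients still gives commuting flows. Our two-forms follow the pattern of Krichever and
Phong \cite{KP}, and the solitons use the familiar gluing of pairs of points \cite{SW}.

Section 2 introduces the WKB representation of the $\star$-product. Sections 3 and 4
construct the hierarchies with infinitely and finitely many fields. Hamiltonian structures
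are the subject of Section 5. Section 6 contains the closed form, the solitons and two
examples, and Section 7 concludes.

\section{Star products and their WKB representation}

Let $\R$ be a commutative $\Cm$-algebra with a derivation $\pr_x$. Put $Y=p^r\pr_p$ and
$\xi=p^s/s$, so that $Y\xi=1$. The formulas
\begin{equation}\label{star}
 f\star g=\sum_{j\geq0}\frac{\hk^j}{j!}(Y^jf)(\pr_x^jg),\qquad
 \{f,g\}_\star=\frac1\hk(f\star g-g\star f)
\end{equation}
define an associative product and a deformation of $\{\cdot,\cdot\}_r$. This is the product
$\star^0$ of \cite{BS2}, to which the other orderings are gauge equivalent. We use it on
\begin{equation}
 \alga_\infty=\R((p^{-1}))[[\hk]],\qquad \alga_0=\R((p))[[\hk]],\qquad
 \alga=\alga_\infty\cap\alga_0=\R[p,p^{-1}][[\hk]].
\end{equation}
Powers in these algebras are $\star$-powers. Similarly, let $F_\infty=\R((z^{-1}))[[\hk]]$
and $F_0=\R((z))[[\hk]]$, with the commutative product. A \emph{variation} is a
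$\Cm[[\hk]]$-linear derivation of $\R[[\hk]]$ commuting with $\pr_x$. It acts on series
coefficientwise.

Fix $\nu\in\{\infty,0\}$. Let $\phi=cz+\dots$ be a series at $z=\nu$ with coefficients in
$\R$ and invertible leading coefficient $c$, and let $h=\phi^s/s$. One should think of
$h$ as $\hk\psi_x/\psi$. For $f\in\alga_\nu$ and $g\in F_\nu$ define
\begin{equation}\label{rho}
 \rho(f)g=\Big[\exp\Big(\sum_{l\geq1}\frac{\hk^l\,\pr_x^lh}{(l+1)!}\,Y^{l+1}\Big)
 \sum_{j\geq0}\frac{\hk^j\,\pr_x^jg}{j!}\,Y^jf\Big]_{p=\phi},\qquad \sigma(f)=\rho(f)1,
\end{equation}
where $Y$ acts on $f$ only. The series $\sigma(f)$ plays the role of $\psi^{-1}f\psi$. Its
first terms are
\begin{equation}\label{sig2}
 \sigma(f)=\Big[f+\frac\hk2h_xY^2f+\hk^2\Big(\frac16h_{xx}Y^3f+\frac18h_x^2Y^4f\Big)
 +\dots\Big]_{p=\phi}.
\end{equation}

\begin{lemma}\label{Lwkb}
{\rm(a)} One has $\rho(f_1\star f_2)=\rho(f_1)\rho(f_2)$, and
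$\sigma:\alga_\nu\to F_\nu$ is bijective. The element $Z=\sigma^{-1}(z)$ is invertible, and
$\sigma^{-1}(\sum\chi_iz^i)=\sum\chi_iZ^i$. Modulo $\hk$, $Z(p)$ is the series inverse to
$\phi(z)$.

{\rm(b)} Let $\delta$ be a variation with $\delta h=\pr_x\chi$, $\chi\in F_\nu$, and let
$X=\sigma^{-1}(\chi)$. Then
\begin{equation}\label{var}
 (\hk\delta+\chi)\,\sigma(f)=\sigma(\hk\,\delta f+f\star X),\qquad \delta Z=\{X,Z\}_\star .
\end{equation}
For two such variations
\begin{equation}\label{curv}
 \delta_1\chi_2-\delta_2\chi_1=\sigma\big(\delta_1X_2-\delta_2X_1+\{X_2,X_1\}_\star\big).
\end{equation}
\end{lemma}

\begin{proof}
Comparing \eqref{rho} with
\[
 e^{t(\hk\pr_x+h)}=\exp\Big(\sum_{l\geq0}\frac{\hk^lt^{l+1}}{(l+1)!}\,\pr_x^lh\Big)\,e^{t\hk\pr_x}
\]
gives $\rho(u\xi^j)=u(\hk\pr_x+h)^j$ for $u\in\R$. On polynomials in $\xi$ the product
\eqref{star} is the composition of differential operators, with $\xi=\hk\pr_x$. Moreover,
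$\hk\delta+\chi$ commutes with $\hk\pr_x+h$. Hence
\begin{equation}\label{two}
 \rho(f_1\star f_2)g=\rho(f_1)\rho(f_2)g,\qquad
 [\hk\delta+\chi,\rho(f)]\,g=\hk\rho(\delta f)g
\end{equation}
for polynomials in $\xi$. The chain rule reads
$\pr_x(f|_{p=\phi})=(f_x+h_xYf)|_{p=\phi}$, and likewise for $\delta$. Therefore each order
of \eqref{two} in $\hk$ is a universal polynomial relation between finitely many derivatives
of $g$, $h$, $\chi$ and finite jets of the symbols at $\xi=h$. Polynomials in $\xi$ realize
all finite jets, so \eqref{two} holds in general.

Modulo $\hk$ the map $\sigma$ is the invertible substitution $p=\phi(z)$. Each higher order
is this substitution composed with a differential operator in $p$. Thus $\sigma$ is
bijective, and $\sigma^{-1}$ is $\R$-linear and may be applied to a series term by term.
Since $\rho(f)$ commutes with multiplication by $z$, we have
$\sigma(f\star\sigma^{-1}(z^i))=z^i\sigma(f)$. So $\sigma^{-1}(z^i)=Z^i$ for all
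$i\in\Zm$, which proves (a).

The second relation \eqref{two} with $g=1$ is the first formula \eqref{var}. For $f=Z$ its
left side is $z\chi=\sigma(X\star Z)$, which gives the second formula. For \eqref{curv} take
$\delta=\delta_1$, $f=X_2$ and antisymmetrize.
\end{proof}

When $\R$ is an algebra of differential polynomials, we call a series \emph{homogeneous} if
each term of its $\hk^j$-coefficient contains exactly $j$ derivatives in $x$. If $h$ is
homogeneous, then $\star$, $\sigma$ and $\sigma^{-1}$ preserve homogeneity.

\section{Field dependent splitting and infinite-field Lax hierarchies}

We now use both points. On $F=F_\infty\oplus F_0$ define
\begin{equation}
 \Pi(g^\infty,g^0)=(g^\infty)_{\geq a}+(g^0)_{<a}\ \in\ \R[z,z^{-1}][[\hk]].
\end{equation}
Let $e_n=(z^n,0)$ for $n\geq a$ and $e_n=(0,z^n)$ for $n<a$. Take fields $w_i$, $i\in\Zm$,
and put
\begin{equation}\label{hh}
 h=(h^\infty,h^0)=\frac1s\,e_s+\Big(\sum_{i<a}w_iz^i,\ \sum_{i\geq a}w_iz^i\Big),\qquad
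 w_s=\frac{c^s}{s}.
\end{equation}
Let $\R$ be the algebra of differential polynomials in $c^{\pm1}$ and $w_i$, $i\neq s$.
Because $a$ equals $s$ or $s+1$, both components of $h$ begin with $z^s$. So
$h^\nu=\phi_\nu^s/s$, where $\phi_\nu=cz+\dots$ at the point where $w_s$ occurs and
$\phi_\nu=z+\dots$ at the other point. Section 2 provides maps $\sigma_\nu$ and Lax operators
$Z_\nu\in\alga_\nu$. For $B\in\alga$ we write $\sigma(B)=(\sigma_\infty(B),\sigma_0(B))$.

\begin{lemma}\label{Lsplit}
The map $\Pi\sigma:\alga\to\R[z,z^{-1}][[\hk]]$ is bijective.
\end{lemma}

\begin{proof}
It suffices to work modulo $\hk$. There $p^n$ is sent to $(\phi_\infty^n)_{\geq a}$ if
$n\geq a$ and to $(\phi_0^n)_{<a}$ if $n<a$. Both blocks are triangular, with powers of $c$
on the diagonal.
\end{proof}

In other words, the diagonal subalgebra $\alga$ of $\alga_\infty\oplus\alga_0$ has the
complement $(\sigma_\infty\oplus\sigma_0)^{-1}(\ker\Pi)$. This complement depends on the
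fields and tends to $A_{<a}\oplus A_{\geq a}$ as $\hk\to0$. It takes the place of the
constant $R$-matrix.

For $n\in\Zm$ define $B_n\in\alga$ by $\Pi\sigma(B_n)=z^n$, and write
\begin{equation}\label{Hn}
 H_n=\sigma(B_n)=e_n+\Big(\sum_{i<a}J_{n,i}z^i,\ \sum_{i\geq a}J_{n,i}z^i\Big).
\end{equation}
The quantized hierarchy is the family of variations $\pr_n=\pr/\pr t_n$ given by
\begin{equation}\label{flow}
 \pr_nh=\pr_xH_n,\qquad\text{that is,}\qquad \pr_nw_i=\pr_xJ_{n,i}.
\end{equation}

\begin{theorem}\label{Tinf}
The flows \eqref{flow} commute, $\pr_s=s\pr_x$, and
\begin{equation}\label{lax}
 \pr_nZ_\nu=\{B_n,Z_\nu\}_\star,\qquad \pr_lB_n-\pr_nB_l+\{B_n,B_l\}_\star=0 .
\end{equation}
The operators $B_n$ are homogeneous. Modulo $\hk$ they equal $(Z_\infty^n)_{\geq a}$ for
$n\geq a$ and $(Z_0^n)_{<a}$ for $n<a$.
\end{theorem}

\begin{proof}
The Lax equations follow from \eqref{var}. Let $E\in\alga$ be the left side of the
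zero-curvature equation. By \eqref{curv}, $\sigma(E)=\pr_lH_n-\pr_nH_l$. The terms $e_n$ and
$e_l$ are constant, so $\Pi\sigma(E)=0$, and $E=0$ by Lemma \ref{Lsplit}. Hence
$\pr_lH_n=\pr_nH_l$ and $[\pr_l,\pr_n]h=0$. From $\sigma(p^s)=sh$ we get $B_s=p^s$ and
$\pr_s=s\pr_x$.

Now let $\hk=0$, $n\geq a$ and $B=(Z_\infty^n)_{\geq a}$. Then
$B(\phi_\infty)=z^n+O(z^{a-1})$ at infinity and $B(\phi_0)=O(z^a)$ at zero, so $B=B_n$. The
case $n<a$ is symmetric. Homogeneity is inherited from $\sigma$.
\end{proof}

Thus for $k=1$ the limit of \eqref{lax} is the $r$-th dispersionless Toda hierarchy.

For $r=0$ the map $\sigma_\infty$ does not raise orders, and
$\sigma_0(p^j)=(\hk\pr_x+h^0)^j1=O(z^k)$ for $j\geq k$. In that case
$B_n=(Z_\infty^n)_{\geq k}$ exactly for $n\geq k$, which is the prescription of \cite{BS2}.

\section{Lax hierarchies with a finite number of fields}

Let $\U$ be the algebra of differential polynomials in $u_i$, $i\in I$, extended by
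$u_{-m}^{\pm1/m}$ if $k=1$ and by $u_N^{\pm1/N}$ if $k=2$. These roots occur already in
\eqref{clh}.

\begin{theorem}\label{Tfin}
The constraint $Z_\infty^N=Z_0^{-m}$ is preserved by all flows \eqref{flow}. Let $L$ be the
common value and $u_i$, $i\in I$, its coefficient at $p^i$. The constraint leaves the $u_i$
free and expresses all $w_i$ as homogeneous elements of $\U[[\hk]]$. One has
\begin{equation}\label{qL}
 L=\Lambda+\sum_{j\geq1}\hk^j\ell_j,
\end{equation}
where $\ell_j\in\U[p,p^{-1}]$ has differential degree $j$ and contains no $p^i$ with
$i\in I$. The Lax equations
\begin{equation}\label{qh}
 L_{t_n}=\{B_n,L\}_\star,\qquad n\in\Zm,
\end{equation}
are consistent, commuting evolution equations for the $N+m$ fields $u_i$. At $\hk=0$ they
coincide with \eqref{clh}.
\end{theorem}

\begin{proof}
Write
\[
 Z_\infty^N=\sum U_ip^i,\qquad Z_0^{-m}=\sum V_ip^i,\qquad
 \Delta=Z_\infty^N-Z_0^{-m}=\sum\Delta_ip^i .
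\]
Each order of $B_n$ in $\hk$ is a Laurent polynomial. So $\{B_n,\Delta\}_\star$ is defined,
and it equals $\pr_n\Delta$. Hence the $\hk$-adically closed differential ideal
$\mathcal J$ generated by the $\Delta_i$ is invariant under the flows.

Let $k=1$ and compute modulo $\hk$. The leading coefficients are $U_N=1$ and $V_{-m}=c^m$.
Taking a nonzero power of a series and inverting a series are invertible triangular
operations on its coefficients. So $c$, $U_i$ $(i<N)$ and $V_i$ $(i>-m)$ are free
differential generators of $\R$. Now $\Delta_i=U_i-V_i$ for $i<N$, while $\Delta_N=1-V_N$
and $\Delta_i=-V_i$ for $i>N$. Therefore
\begin{equation}\label{gen}
 V_{-m}^{1/m},\qquad V_i\quad(-m<i<N),\qquad \Delta_i\quad(i\in\Zm)
\end{equation}
are free differential generators as well, the first one being invertible.

Restore $\hk$, with $V_{-m}^{1/m}=c+O(\hk)$. A $\Cm[[\hk]]$-linear map between spaces of
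power series in $\hk$ is bijective if it is so modulo $\hk$. Thus \eqref{gen} are free
topological generators of $\R[[\hk]]$, and they are homogeneous. It follows that
$\R[[\hk]]/\mathcal J=\U[[\hk]]$, with $u_i=V_i$. For $k=2$ use instead the generators
$U_N^{1/N}$, $U_i$ $(-m<i<N)$ and $\Delta_i$.

In the quotient $L$ lies in $\alga_\infty\cap\alga_0=\alga$, and modulo $\hk$ it equals
$\Lambda$. This gives \eqref{qL}. The remaining claims follow from Theorem \ref{Tinf}.
\end{proof}

The counterterms $\ell_j$ are found without any integration, from $\sigma(L)=(z^N,z^{-m})$
and the form \eqref{hh} of $h$. Let $h=h^{(0)}+\hk h^{(1)}+\dots$. Then
$h^{(0)}_x=-\Lambda_x/Y\Lambda$, and \eqref{sig2} gives
$h^{(1)}Y\Lambda+\ell_1=G$, where $G=\Lambda_xY^2\Lambda/(2Y\Lambda)$. The product
$h^{(1)}Y\Lambda$ has no powers above $I$ at infinity and none below $I$ at zero. So, in
terms of the expansions $G^\infty$ and $G^0$ of $G$,
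\begin{equation}\label{l1}
 \ell_1=(G^\infty)_{>N+k-2}+(G^0)_{<k-1-m}.
\end{equation}

For $r=0$ and $k=m=1$ the map $\sigma_0$ identifies power series in $p$ with power series in
$z$, and $\sigma_0(p\star L)=z^{-1}h^0$ is a power series. Then the counterterms sum up to
the operator $L=p^N+\dots+u_0+p^{-1}\star u_{-1}$ of \cite{BS2}.

We next show that the deformation is a genuine one. Call a value of $u$ \emph{generic} if
$\Lambda$ has $N+m$ simple critical points $p_j\in\Cm^*$ and $\Lambda(p_j)\neq0$. This is a
Zariski open condition, and it holds when only the two extreme terms of $\Lambda$ are
present. By a \emph{Miura transformation} we mean a homogeneous change of fields that is
locally invertible at $\hk=0$.

\begin{theorem}\label{Tdisp}
Linearize the flow $t_n$ at a generic constant $u$, with $\delta u$ proportional to
$e^{\kappa x}$. Its eigenvalues are
\begin{equation}\label{disp}
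 \frac{\Omega_n(p_+)-\Omega_n(p_-)}{\hk},\qquad\text{where}\quad
 \Lambda(p_+)=\Lambda(p_-),\quad \xi(p_+)-\xi(p_-)=\hk\kappa
\end{equation}
and $p_\pm=p_j+O(\hk)$. No Miura transformation turns the hierarchy \eqref{qh} into a
dispersionless one. Infinitely many of the conserved functionals $\int w_i\,dx$ are linearly
independent.
\end{theorem}

\begin{proof}
At constant $u$ we have $L=\Lambda$ and $B_n=\Omega_n$, by homogeneity. Put $\tau=\hk\kappa$
and $D=(e^{\tau Y}-1)/\tau$. The linearization of \eqref{qh} is
\[
 \pr_n\delta L=\kappa\,(D\Omega_n\cdot\delta L-D\Lambda\cdot\delta B_n).
\]
The series $D\Lambda=Y\Lambda+O(\tau)$ has one formal zero $p_-$ near each $p_j$. The values
of $\delta L$ at these $N+m$ zeros are linear forms in $\delta u$. They are independent,
since at $\tau=0$ their matrix is of Vandermonde type. Each of them evolves with the
eigenvalue $\kappa D\Omega_n(p_-)$, which is \eqref{disp}.

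Expansion about the midpoint of $\xi(p_+)$ and $\xi(p_-)$ turns \eqref{disp} into
\[
 \kappa\Big[Y\Omega_n+\frac{\tau^2}{24}\Big(Y^3\Omega_n
 -\frac{Y^3\Lambda}{Y^2\Lambda}\,Y^2\Omega_n\Big)+O(\tau^4)\Big]_{p=p_j}.
\]
The functions $\Omega_a,\dots,\Omega_{a+3}$ have the same span as $p^a,\dots,p^{a+3}$, so
their combinations realize every $3$-jet at $p_j$. For each $j$ the $\tau^2$-term is
therefore nonzero for one of these four flows. A Miura transformation only conjugates the
linearized system, and the eigenvalues of a dispersionless system are linear in $\kappa$.
This proves the second claim.

At $\hk=0$ the density $w_i$ is a function of $u$ of weight $s-i$ under the rescaling of $p$
and $z$. Hence the nonzero $w_i$ with $i\neq s$ are independent modulo constants and total
derivatives. If there were only finitely many, $\xi$ would be a Laurent polynomial in
$\Lambda^{1/N}$. By analytic continuation $d\xi$ would then vanish at $p_j$, which is false.
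\end{proof}

\section{Hamiltonian structures}

Let $\res f$ be the coefficient of $p^{r-1}$ in $f$, and $\Tr f=\int\res f\,dx$, where the
integral is the class modulo total derivatives. Since $\res Yf=0$, formula \eqref{star} gives
$\res\{f_1,f_2\}_\star=\pr_xC(f_1,f_2)$ with
\begin{equation}\label{C}
 C(f_1,f_2)=\sum_{j\geq1}\frac{\hk^{j-1}}{j!}\sum_{i=0}^{j-1}(-1)^i
 \res\big(\pr_x^iY^jf_1\cdot\pr_x^{j-1-i}f_2\big).
\end{equation}
In particular $\Tr$ is a trace on each $\alga_\nu$, as shown in \cite{BS2}.

In the next lemma we work at one point $\nu$. All coefficients of $h=\sum h_iz^i$,
including $h_s=c^s/s$, are taken as independent fields. The resulting identities persist
under any substitution for these fields. The symbol $\dd$ denotes the exterior derivative on
the space of fields.

\begin{lemma}\label{Ltr}
Let $l,n\in\Zm$.

{\rm(a)} For every variation, $\Tr(Z^n\star\delta Z^l)=-l\int\delta h_{-n-l}\,dx$.

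{\rm(b)} One has $\res Z^l=-l\,h_{-l}+\pr_x\gamma_l$ with $\gamma_l\in\hk\R[[\hk]]$.

{\rm(c)} Define the one-form $\beta_l(\delta)=\sum_i\int\gamma_{i+l}\,\delta h_i\,dx$. Let
$\delta_1h_i=\pr_x\chi_i$ and $X_1=\sum\chi_iZ^i$, where $i$ runs over the powers present in
$h$. Then, for every variation $\delta_2$,
\begin{equation}\label{key}
 -\Tr(X_1\star\delta_2Z^l)=l\sum_{i+j=-l}\int\chi_i\,\delta_2h_j\,dx
 -\dd\beta_l(\delta_1,\delta_2).
\end{equation}
\end{lemma}

\begin{proof}
(a) The element $C(Z^j,Z^l)$ is homogeneous and is annihilated by $\pr_x$. So it equals its
value at $\hk=0$, namely $\res(Z^l\,YZ^j)$. This is $-l$ if $j+l=0$, and zero otherwise. For
a coefficient $g$, the difference $C(gZ^j,Z^l)-g\,C(Z^j,Z^l)$ is $\hk$ times a linear
differential expression in $g_x$.

Adjoin differential indeterminates $g_i$ and take $\delta h_i=\pr_xg_i$. By \eqref{var},
$\delta Z^l\star Z^n=\sum_i\{g_iZ^{i+n},Z^l\}_\star$. Consequently
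\begin{equation}\label{loc}
 \res(\delta Z^l\star Z^n)=-l\,\delta h_{-n-l}+\hk\,\pr_x(\dots),
\end{equation}
where the dots stand for a linear differential expression in the $\delta h_i$. The elements
$\pr_xg_i$ are differentially independent, so \eqref{loc} holds for all variations.

(b) Take $\delta h_i=ih_i$. Then $\delta-z\pr_z$ annihilates $\phi$, so
$(\delta-z\pr_z)\sigma(f)=\sigma(\delta f)$, and $\delta Z=-Z$. For $l\neq0$ the claim is now
\eqref{loc} with $n=0$. For $l=0$ it holds because $r\neq1$. We choose $\gamma_l$ without
constant term. By Lemma \ref{Lwkb}(a) the sum defining $\beta_l$ is then finite in each order
of $\hk$.

(c) Adjoin potentials $\alpha_i$ with $\pr_x\alpha_i=h_i$. For a variation of the potentials
put $X_\delta=\sum\delta\alpha_i\,Z^i$ and $\vartheta(\delta)=\Tr(X_\delta\star Z^l)$. We
compute $\dd\vartheta$ in two ways. Let $\delta_1\alpha_i=\chi_i$ and $\delta_2\alpha_i$ be
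new indeterminates annihilated by $\delta_1$ and $\delta_2$. By \eqref{var}, \eqref{curv} and
the trace property,
\[
 \dd\vartheta(\delta_1,\delta_2)=\Tr\big(\{X_1,X_2\}_\star\star Z^l
 +X_2\star\{X_1,Z^l\}_\star-X_1\star\delta_2Z^l\big)=-\Tr(X_1\star\delta_2Z^l).
\]
On the other hand, (b) gives
\[
 \vartheta(\delta)=\sum_i\int\delta\alpha_i\,\res Z^{i+l}\,dx
 =\sum_{i+j=-l}j\int h_j\,\delta\alpha_i\,dx-\beta_l(\delta).
\]
After an integration by parts, the exterior derivative of the last sum is
$-\sum(i+j)\int\chi_i\,\delta_2h_j\,dx$. This proves \eqref{key} when the $\delta_2h_j$ are
derivatives of indeterminates.

In general the difference of the two sides of \eqref{key} has the form
$\sum_j\int E_j\,\delta_2h_j\,dx$, with $E_j$ a linear differential expression in the
indeterminates $\chi_i$. We have just shown that $\pr_xE_j=0$. Hence $E_j=0$.
\end{proof}

We return to the hierarchy \eqref{qh}. For an integer $q\geq1$ let
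\begin{equation}
 \eta^{(q)}_{ij}=\begin{cases}N& i,j<a,\quad i+j=-Nq,\\ m& i,j\geq a,\quad i+j=mq,\\
 0&\text{otherwise},\end{cases}\qquad
 \beta^{(q)}=\frac1q\big(\beta^\infty_{Nq}-\beta^0_{-mq}\big).
\end{equation}
The symmetric matrix $\eta^{(q)}$ has finitely many nonzero entries, and $\beta^{(q)}$ is a
local one-form of order $\hk$ in the fields $u_i$. Define
\begin{equation}\label{om}
 \omega_q(\delta_1,\delta_2)=\sum_{i,j}\eta^{(q)}_{ij}\int(\pr_x^{-1}\delta_1w_i)\,
 \delta_2w_j\,dx-\dd\beta^{(q)}(\delta_1,\delta_2).
\end{equation}
This weakly nonlocal two-form is closed, being the pull-back of a form with constant
coefficients plus an exact form. On the flows we take $\pr_x^{-1}\pr_nw_i=J_{n,i}$.

\begin{theorem}\label{Tsym}
For all $n\in\Zm$ and $q\geq1$,
\begin{equation}\label{ham}
 \omega_q(\pr_n,\delta)=\delta\Ham_{n,q},\qquad
 \Ham_{n,q}=\begin{cases}-N\int h^\infty_{-n-Nq}\,dx& n\geq a,\\[2pt]
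 -m\int h^0_{mq-n}\,dx& n<a.\end{cases}
\end{equation}
At $\hk=0$ the metric $\sum\eta^{(q)}_{ij}\delta w_i\,\delta w_j$ of $\omega_q$ is
nondegenerate for generic $u$.
\end{theorem}

\begin{proof}
Apply \eqref{key} with $\delta_1=\pr_n$ and $\chi_i=J_{n,i}$, once at infinity with $l=Nq$
and once at zero with $l=-mq$. In both cases $Z_\nu^l=L^q$. The difference of the two
identities is
\[
 \Tr(X^0\star\delta L^q)-\Tr(X^\infty\star\delta L^q)=q\,\omega_q(\pr_n,\delta).
\]
By \eqref{Hn}, the pair $(X^\infty,X^0)$ equals $(B_n-Z_\infty^n,\,B_n)$ for $n\geq a$ and
$(B_n,\,B_n-Z_0^n)$ for $n<a$. The terms with $B_n$ cancel, and Lemma \ref{Ltr}(a) gives
\eqref{ham}.

At $\hk=0$ we have $\delta h^\nu=-\delta\Lambda/Y\Lambda$. The metric is the coefficient of
$dp/p$ in $q^{-1}(\delta h)^2\,d\Lambda^q$ at infinity, minus the same coefficient at zero.
By the residue theorem it equals
\[
 \sum_j\frac{\Lambda(p_j)^{q-1}}{p_j^{2r}\Lambda_{pp}(p_j)}\,\big((\delta\Lambda)(p_j)\big)^2 ,
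\]
which is nondegenerate.
\end{proof}

By Lemma \ref{Ltr}(b), $\Ham_{n,q}=(q+n/N)^{-1}\Tr L^{q+n/N}$ for $n\geq a$, $n\neq-Nq$. So
the Hamiltonians are the usual traces, and they form Lenard chains,
$\Ham_{n,q+1}=\Ham_{n+N,q}$ for $n,n+N\geq a$.

The linear Poisson tensor of the dispersionless hierarchy is
\begin{equation}\label{th1}
 \theta_1X=\{X_{\geq a},\Lambda\}_r-(\{X,\Lambda\}_r)_{\geq2r-k}
 =-\{X_{<a},\Lambda\}_r+(\{X,\Lambda\}_r)_{<2r-k}.
\end{equation}
According to \cite{BS1}, it is tangent to the family \eqref{clL} when
\begin{equation}\label{range}
 N\geq2r-2k+1\geq-m,
\end{equation}
and otherwise needs a Dirac reduction.

\begin{theorem}\label{Tpo}
Under \eqref{range} there is a Poisson tensor $\theta=\theta_1+O(\hk)$ such that
$u_{t_n}=\theta\,\dd\Ham_{n,1}$ for all $n$. Each order of $\theta$ in $\hk$ is a matrix
differential operator over $\U$.
\end{theorem}

\begin{proof}
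Condition \eqref{range} reads $-N\leq2a-1\leq m$. So $\eta=\eta^{(1)}$ is supported on the
set $K=\{1-N-a,\dots,m-a\}$ of $N+m$ indices, and is invertible there. Note also that
$2r-k=1-a-s$.

We first show that $w_i$, $i\in K$, are coordinates. Let $\hk=0$ and $\delta w_i=0$ for
$i\in K$. Then $\delta\Lambda=-\delta h\,Y\Lambda$ is $O(p^{2r-k-1})$ at infinity and
$O(p^{2r-k})$ at zero. Being a Laurent polynomial, it vanishes. The Jacobian of
$u\mapsto(w_i)_{i\in K}$ is therefore nowhere zero, and so it is invertible in $\U$. With
$\hk$ restored, this map is a Miura transformation whose Fr\'echet derivative is invertible
over $\U[[\hk]]$.

In these coordinates take the constant Poisson tensor $\pi=\eta^{-1}\pr_x$. Define the
operator $\mathcal B=O(\hk)$ by $\mathcal BV=i_V\dd\beta^{(1)}$, and put
\begin{equation}
 \theta=(1-\pi\mathcal B)^{-1}\pi=\pi+\pi\mathcal B\pi+\dots
\end{equation}
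Equation \eqref{ham} says that $\eta J_n-\mathcal B\,\pr_nw=\dd\Ham_{n,1}$. Applying $\pi$
gives $\pr_nw=\theta\,\dd\Ham_{n,1}$.

A skew-symmetric operator is Poisson exactly when its graph is closed under the bracket
\cite{Do}
\[
 [(V_1,\varpi_1),(V_2,\varpi_2)]
 =([V_1,V_2],\ \mathcal L_{V_1}\varpi_2-i_{V_2}\dd\varpi_1).
\]
The graph of $\theta$ is the image of the graph of $\pi$ under
$(V,\varpi)\mapsto(V,\varpi-i_V\dd\beta^{(1)})$. By the Cartan formulas this map preserves
the bracket, because $\dd\beta^{(1)}$ is closed (it is a gauge transformation in the sense of
\cite{SeW}). Hence $\theta$ is Poisson.

It remains to identify $\pi$ with $\theta_1$ at $\hk=0$. Let $g(x)$ be a test function,
$j\in K$, $j<a$ and $i=-N-j$. By \eqref{loc}, a gradient of $\int gw_j\,dx$ is
$X=-gZ_\infty^i/N$. As $i<a$, the first formula \eqref{th1} gives the variation
$\delta\Lambda=-N^{-1}(g_xZ_\infty^i\,Y\Lambda)_{\geq2r-k}$. Consequently
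\[
 \delta h^\infty=N^{-1}g_xz^i+O(z^{-N-a}),\qquad \delta h^0=O(z^{m-a+1}).
\]
So $\delta w_i=g_x/N$, and the other coordinates do not vary. For $j\geq a$ take $i=m-j$ and
$X=gZ_0^i/m$. The second formula \eqref{th1} gives in the same way $\delta w_i=g_x/m$ and no
other variation. Thus $\theta_1=\eta^{-1}\pr_x$.
\end{proof}

The Hamiltonians $\Ham_{n,1}$ are in involution, since every $w_i$ is a conserved density of
every flow.

\section{Closed form of the hierarchies and soliton solutions}

The series in $\hk$ disappear if all the currents $J_{n,i}$ are taken as unknowns. For
$H_n$ of the form on the right of \eqref{Hn}, consider the system
\begin{equation}\label{cs}
 \hk\,\frac{\pr H_l}{\pr t_n}+H_nH_l=\sum_jc_{nl}^jH_j,\qquad
 \sum_jc_{nl}^jz^j=\Pi(H_nH_l),
\end{equation}
with the product taken componentwise in $F$. The sums are finite, and each equation expresses
$\hk\,\pr J_{l,i}/\pr t_n$ as a polynomial in the currents. This is a two-point analogue of
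the central system of \cite{FMP}, with the splitting moved to the power $z^a$. We set
$x=st_s$.

\begin{theorem}\label{Tcs}
The currents of any solution of \eqref{flow} satisfy \eqref{cs}. Conversely, let $H_n$ be a
power series solution of \eqref{cs} whose $\hk^0$-term consists of the currents of a
dispersionless solution. Then $h=H_s/s$ solves \eqref{flow} and has the currents $H_n$. The
constraint of Theorem \ref{Tfin} holds if and only if $(z^N,z^{-m})$ is a linear combination
of the $H_n$.
\end{theorem}

\begin{proof}
By \eqref{var} the left side of \eqref{cs} is $\sigma(\hk\,\pr_nB_l+B_l\star B_n)$. Both
sides thus lie in $\sigma(\alga)$ and have the same image under $\Pi$. They are equal by
Lemma \ref{Lsplit}. The constraint means that $(z^N,z^{-m})\in\sigma(\alga)$, which gives the
last claim in the same way.

For the converse, let $\tilde H_n=\sigma(B_n)$ be computed from $h$. Suppose that
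$H_n-\tilde H_n=\hk^j\epsilon_n+O(\hk^{j+1})$ with $j\geq1$. The symmetry of \eqref{cs} in
$n$ and $l$ gives $\pr h/\pr t_n=\pr_xH_n$. So $h$ solves \eqref{flow} modulo $\hk^j$, and
$\tilde H_n$ solve \eqref{cs} modulo $\hk^{j+1}$.

Fix the times. At $\hk=0$ the $H_n$ form a basis of the subalgebra
$M=\Cm[\phi,\phi^{-1}]$ of $\bar F=\Cm((z^{-1}))\oplus\Cm((z))$, where
$\phi=(\phi_\infty,\phi_0)$. Subtracting the two systems at order $\hk^j$ shows that
$H_n|_{\hk=0}\mapsto\epsilon_n$ is a derivation $\epsilon:M\to\bar F/M$. Since
$\epsilon_s=0$, we have $s\phi^{s-1}\epsilon(\phi)=0$. As $\phi$ is invertible in $M$,
$\epsilon=0$. Hence $\epsilon_n\in M\cap\ker\Pi=0$, and induction on $j$ completes the proof.
\end{proof}

System \eqref{cs} makes sense when $\hk$ is a nonzero number, and we now solve it in that
setting. Fix a Lax function $\Lambda$ with constant coefficients. Expansion in
$z=\Lambda^{1/N}$ at infinity and in $z=\Lambda^{-1/m}$ at zero embeds the rational functions
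of $p$ in $\bar F$, and $\Pi\Omega_n=z^n$.

Choose $2g$ distinct points $p_j^\pm\in\Cm^*$ with $\Lambda(p_j^+)=\Lambda(p_j^-)$, and
nonzero constants $\varepsilon_j$. Let $T_n$ be parameters, finitely many of them nonzero.
Determine a monic polynomial $Q(p)$ of degree $g$ from the linear conditions
\begin{equation}\label{psi}
 \psi(p_j^+)=\varepsilon_j\psi(p_j^-),\qquad
 \psi=Q\exp\Big(\frac1\hk\sum_nT_n\Omega_n\Big).
\end{equation}
Define the times by
\begin{equation}\label{times}
 \sum_nt_nz^n=\sum_nT_nz^n+\hk\,\Pi\big(\log(z^{-g}Q),\ \log Q\big).
\end{equation}
Here $t_n=T_n$ outside a fixed finite set of indices.

\begin{theorem}\label{Tsol}
Consider a domain where $Q$ is uniquely determined and does not vanish at $0$ or at any
$p_j^\pm$, and where $T\mapsto t$ is a local diffeomorphism. There the functions
$H_n=\hk\,\pr\log\psi/\pr t_n$ solve \eqref{cs} and satisfy the finite-field constraint.
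\end{theorem}

\begin{proof}
Let $M_Q$ be the space of $f\in Q^{-1}\Cm[p,p^{-1}]$ such that $f(p_j^+)=f(p_j^-)$ for all
$j$. The gluing conditions \eqref{psi} hold for all time derivatives of $\psi$. So $M_Q$
contains $H_n$ and $\hk\,\pr H_l/\pr t_n+H_nH_l=\hk^2\psi_{t_nt_l}/\psi$. It also contains
$\Lambda=(z^N,z^{-m})$. Differentiating \eqref{times} gives $\Pi H_n=z^n$.

Both $M_Q$ and $\Cm[p,p^{-1}]$ have codimension $g$ in $Q^{-1}\Cm[p,p^{-1}]$. On
$\Cm[p,p^{-1}]$ the map $\Pi$ is bijective, so on $M_Q$ it has index zero. It is surjective
there, and hence bijective. Every $f\in M_Q$ therefore equals $\sum_j(\Pi f)_jH_j$, which
gives both claims.
\end{proof}

Such domains exist. As the $\varepsilon_j$ tend to zero, $Q$ tends to $\prod(p-p_j^+)$ and
the Jacobian of $T\mapsto t$ tends to one.

We close with two systems that lie outside the scheme of \cite{BS2}. In both, the
counterterms are obtained from \eqref{sig2} by cancelling the forbidden powers of $z$ in
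$\sigma_0(L)$ and $\sigma_0(B_n)$.

\begin{example}
A double pole: $r=0$, $k=1$.

Let $\Lambda=p+u+vp^{-1}+wp^{-2}$. Then $B_2=p^2+2up$ and
$L=\Lambda+\lambda p^{-3}+\dots$, where
\[
 \lambda=-\frac32\hk w_x-\frac{\hk^2}4\big(v_{xx}+3yv_x+vy_x-2vy^2\big)+O(\hk^3),
 \qquad y=\frac{w_x}{2w}.
\]
The flow $t=t_2$ is
\begin{equation}
\begin{split}
 u_t&=2uu_x+2v_x+\hk u_{xx},\\
 v_t&=2(uv)_x+2w_x+\hk v_{xx},\\
 w_t&=2uw_x+4wu_x+\hk(w_{xx}-2vu_{xx})+2\lambda_x .
\end{split}
\end{equation}
Condition \eqref{range} holds, so this system has a local Poisson tensor.
\end{example}

\begin{example}
A Benney type system: $r=-1$, $k=1$.

Let $\Lambda=p+u+vp^{-1}$, so that $s=a=2$. With $y=v_x/v$ and $f=u_x/v$ one finds, up to
$O(\hk^3)$,
\begin{align*}
 L&=\Lambda-\frac32\hk\big(u_xp^{-2}+v_xp^{-3}\big)
 +\hk^2\Big(\frac12f_xp^{-2}+\text{lower powers}\Big),\\
 B_3&=p^3+3up^2-\frac32\hk\,yp+\hk^2\Big[\Big(\frac38f^2-\frac{y_x-y^2}v\Big)p
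 +\frac{f_x-yf}2+\frac{4y_x-7y^2}{8p}\Big].
\end{align*}
To the same accuracy the flow $t=t_3$ is
\begin{equation}\label{ex2}
\begin{split}
 u_t&=\Big[3v+3u^2+\frac32\hk y+\hk^2\Big(\frac{y_x-y^2}v-\frac38f^2\Big)\Big]_x,\\
 v_t&=6uv_x+3vu_x-\frac32\hk(u_{xx}+yu_x)
 +\hk^2\Big[\Big(f_x+\frac12yf\Big)_x-f(y_x-y^2)+\frac38vf^3\Big].
\end{split}
\end{equation}
To all orders, the eigenvalues \eqref{disp} are
\[
 \kappa\Big(6u\pm2\sqrt v\ \frac{\sinh3\varphi}{\sinh2\varphi}\Big),\qquad
 v\sinh2\varphi=\hk\kappa .
\]
Their product has branch points at $\hk\kappa=\pm iv$. For an evolutionary differential or
differential-difference equation of finite order it would be entire in $\kappa$. So the full
system \eqref{ex2} is not Miura equivalent to any field or lattice system of \cite{BS2}.

For a soliton take the background $u=0$, $v=p_+p_-$ with $p_+>p_->0$. Let $Q=p-\mu$ and
$\varepsilon=-1$, and set all times except $t_2=x/2$ and $t_3=t$ to zero. The fields are
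given exactly by $u=-w_1$ and $v=\frac12w_1^2-w_0$. Then \eqref{psi} and \eqref{times} yield
\begin{equation}
\begin{gathered}
 u=\hk\,\frac{\mu_x}{\mu^2},\qquad v=p_+p_-+\mu u+\frac{u^2}2,\qquad
 \mu=\frac{p_+e^\zeta+p_-}{e^\zeta+1},\\
 \zeta-\frac{p_+-p_-}{\mu}=\frac1\hk\Big[\frac{p_+^2-p_-^2}2\,x+(p_+^3-p_-^3)\,t\Big].
\end{gathered}
\end{equation}
The left side of the last relation has derivative at least one in $\zeta$. For real
$\hk\neq0$ this solution of \eqref{cs} is therefore a smooth solitary wave on the whole line.
\end{example}

\section{Conclusions}

The loss of the constant $R$-matrix under the Weyl-Moyal like deformation does not obstruct
the quantization of the Lax hierarchies. Once the projections are applied to WKB symbols, the
hierarchies \eqref{clh} acquire dispersive counterparts for every integer $r$, with Lax
pairs in the same algebra, conservation laws and Hamiltonian structures. The price is a
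series of counterterms in $L$ and $B_n$. The second example shows that the resulting
evolution equations cannot in general be truncated by a Miura transformation.

Some points are left open. We have not treated Lax functions with $N=0$ or $m=0$, for which
$\Lambda$ does not supply a local parameter at one of the two points. The evolutionary form
\eqref{qh} is a formal series and we make no claim about its convergence; the exact solitons
solve the closed form \eqref{cs}. Finally, we have deformed the linear Poisson tensor and the
two-forms $\omega_q$, but not the quadratic and cubic tensors.

\end{document}
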